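\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Alg{\mathop{\rm Alg}}
\newcommand\Lat{\mathop{\rm Lat}}
\newcommand\Conv{\mathop{\rm Conv}}
\newcommand\dist{\mathop{\rm dist}}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}

\begin{document}
\title{Vector functionals, complete reducibility and similarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the best constant with which the invariant subspace lattice of an operator algebra controls the norms of its vector functionals at all matrix levels. For an infinite ampliation the constant is at most $2$, and we prove that it is smaller than $2$ precisely when the algebra has Gifford's complete reduction property. A commutative weak* closed algebra is similar to a von Neumann algebra if and only if one of its ampliations has constant smaller than $2$. We also obtain a similarity theorem for algebras with Boolean lattice, and show that a reductive algebra is selfadjoint exactly when its constant is finite.
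\end{abstract}

\maketitle

\section{Introduction and preliminaries}\label{s_intro}

How much of the structure of an operator algebra is determined by its invariant subspaces is one of the oldest questions of non-selfadjoint operator theory. Anoussis, Ozawa and Todorov \cite{aot} gave it a metric form. Write $\omega_{x,y}(T) = (Tx,y)$, and let $\Lat\cl A$ be the lattice of invariant projections of an algebra $\cl A\subseteq\cl B(H)$. In their terminology, $\cl A$ has \emph{property (V')} if, for some constant $c$,
\begin{equation}\label{eq_v}
\inf\mbox{}_{L\in\Lat\cl A}\left(\|L^{\perp}x\|^2+\|Ly\|^2\right)\leq c\,\|\omega_{x,y}|_{\cl A}\|,\qquad x,y\in H,
\end{equation}
and \emph{property (V)} if one may take $c=1$. They established (V) for von Neumann algebras and for CSL algebras, and characterised (V') for the algebra of two subspaces in generic position.

This paper concerns the converse problem: what does (\ref{eq_v}) imply about an arbitrary algebra? Let $\kappa(\cl A)\in[1,\infty]$ be the least $c$ for which (\ref{eq_v}) holds for all the algebras $M_n(\cl A)\subseteq\cl B(H^n)$, $n\in\bb N$. By \cite[Theorems 2.5 and 2.6]{aot}, $\kappa(\cl A)=1$ for von Neumann algebras and CSL algebras. The critical value turns out to be $2$. The infinite ampliation $\cl A^{(\infty)}$ of any weak* closed algebra satisfies $\kappa(\cl A^{(\infty)})\leq 2$, whereas any smaller constant has strong structural consequences.

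Following Gifford \cite{g}, one says that $\cl A$ has the \emph{complete reduction property} if every closed invariant subspace of $\cl A^{(\infty)}$ has a closed invariant complement. Our first main result, Theorem \ref{th_crp}, states that this happens if and only if $\kappa(\cl A^{(\infty)})<2$. The second, Theorem \ref{th_centre}, implies that if any ampliation of $\cl A$ has constant below $2$, then $\cl A'\cap\Alg\Lat\cl A$ is similar to an abelian von Neumann algebra. This characterises the commutative algebras that are similar to von Neumann algebras, and the operators that are similar to reductive normal ones. Finally, in Theorem \ref{th_red} we show that a reductive algebra with $\kappa(\cl A)<\infty$ is selfadjoint, and we deduce a similarity theorem for Boolean lattices. Some hypothesis is needed in Theorem \ref{th_red}, in view of the proper transitive algebra constructed in the recent preprint \cite{oai}.

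The closest earlier similarity theorem is that of Marcoux and Popov \cite{mp}: a commutative algebra is similar to a C*-algebra if, in every bounded representation on a Hilbert space, every invariant subspace has an invariant complement. Our hypothesis involves one representation only and does not postulate any complements. Gifford conjectured that all weakly closed algebras with the complete reduction property are similar to von Neumann algebras. We do not settle this conjecture. Its commutative case is contained in Corollary \ref{c_comm}, and Theorem \ref{th_crp} identifies its hypothesis with an inequality for vector functionals.

All the results rest on Theorem \ref{th_cut}, which produces invariant projections that behave like spectral projections of a given invariant quadratic form. Such forms are a matricial version of the invariant operator ranges of Foia\c{s} \cite{f}.

\smallskip

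We now fix conventions. The Hilbert space $H$ is separable, and $\cl A\subseteq\cl B(H)$ is a unital weak* closed algebra. Projections are identified with their ranges. For $1\leq m\leq\infty$, the ampliation $\cl A^{(m)}$ acts diagonally on $H^m$. An operator on $H$ is applied to a vector of $H^n$ coordinatewise. The invariant projections of $M_n(\cl A)$ are the ampliations of those of $\cl A$, so $\kappa(\cl A)$ is the least $c$ such that
$$d(x,y):=\inf\mbox{}_{L\in\Lat\cl A}\left(\|L^{\perp}x\|^2+\|Ly\|^2\right)\leq c\,\|\omega_{x,y}|_{M_n(\cl A)}\|$$
for all $n$ and all $x,y\in H^n$. As observed in \cite{aot}, $d(x,y)$ is the squared distance from $(x,y)$ to the set of pairs $(x',y')$ with $\omega_{x',y'}|_{M_n(\cl A)}=0$. Hence $d$ is continuous, and finiteness of $\kappa$ is preserved by similarities. We write $\Conv\cl L$ for the weakly closed convex hull of a set $\cl L$ of projections.

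By a \emph{form} on $H$ we mean a closed positive quadratic form, not necessarily densely defined, extended by $+\infty$ outside its domain. Equivalently,
$$q(x)=\int_{[0,\infty]}t\,d(E_q(t)x,x)$$
for a spectral measure $E_q$ on $[0,\infty]$. Forms are ordered pointwise, bounded forms are identified with positive operators, and functions of a form are defined through $E_q$. In particular,
\begin{equation}\label{eq_inv}
q^{-1}(y)=\sup\mbox{}_{x\in H}\left(2\,{\rm Re}(x,y)-q(x)\right),
\end{equation}
and $q\mapsto q^{-1}$ is an order reversing involution. For $x\in H^n$, put $q(x)=\sum_iq(x_i)$. We call $q$ \emph{invariant} for $\cl A$ if
$$q(ax)\leq q(x)\qquad\mbox{for all } n,\ x\in H^n \mbox{ and contractions } a\in M_n(\cl A).$$
Examples are $L^{\perp}$ for $L\in\Lat\cl A$, and $T^*T$ for $T\in\cl A'$. If $q$ is invariant for $\cl A$, then (\ref{eq_inv}) shows that $q^{-1}$ is invariant for $\cl A^*$ and that
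\begin{equation}\label{eq_young}
2\,\|\omega_{x,y}|_{M_n(\cl A)}\|\leq q(x)+q^{-1}(y),\qquad x,y\in H^n.
\end{equation}

\section{Invariant forms and invariant projections}\label{s_cut}

Let $C\geq1$. We say that a unital algebra, not necessarily closed, has \emph{property $(S_C)$} if for every invariant form $q$ there is an invariant projection $L$ with
\begin{equation}\label{eq_S}
L^{\perp}\leq Cq\qquad\mbox{and}\qquad L\leq Cq^{-1}.
\end{equation}
On taking inverses, the second inequality says that $q(x)\leq C\|x\|^2$ for $x\in LH$. The spectral projection $E_q([0,1])$ satisfies (\ref{eq_S}), but it need not be invariant. Our aim in this section is to derive $(S_C)$ from the inequality $\kappa(\cl A)<2$.

\begin{lemma}\label{l_minimax}
Suppose that $\kappa(\cl A)=2\theta<\infty$, and let $q$ be an invariant form. Then there exists $Q\in\Conv\Lat\cl A$ with
$$I-Q\leq\theta q\qquad\mbox{and}\qquad Q\leq\theta q^{-1}.$$
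\end{lemma}

\begin{proof}
For $x,y\in H$ with $q(x)$ and $q^{-1}(y)$ finite, set
$$f_{x,y}(Q)=((I-Q)x,x)+(Qy,y)-\theta q(x)-\theta q^{-1}(y).$$
This is a continuous affine function on the weakly compact convex set $\Conv\Lat\cl A$. Every convex combination $\sum_{i=1}^np_if_{x_i,y_i}$ has non-positive minimum: apply the definition of $\kappa(\cl A)$ and (\ref{eq_young}) to the vectors $(\sqrt{p_i}x_i)_i$ and $(\sqrt{p_i}y_i)_i$ of $H^n$. By separation in $\bb R^n$, the functions $f_{x_1,y_1},\dots,f_{x_n,y_n}$ are simultaneously non-positive at some point. By compactness, there is $Q$ at which all the $f_{x,y}$ are non-positive. Now take $y=0$, and then $x=0$.
\end{proof}

\begin{lemma}\label{l_form}
If $Q\in\Conv\Lat\cl A$, then the form $Q^{-1}-I$ is invariant.
\end{lemma}

\begin{proof}
For $x,w\in H^n$, put $F_Q(x,w)=((I-Q)(x+w),x+w)-\|w\|^2$. By (\ref{eq_inv}),
$$(Q^{-1}-I)(x)=\sup\mbox{}_{w}F_Q(x,w).$$
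It therefore suffices to show that $F_Q(ax,w)\leq F_Q(x,a^*w)$ for every contraction $a\in M_n(\cl A)$. Both sides are affine and weakly continuous in $Q$, so we may assume that $Q=L\in\Lat\cl A$. In this case
$$F_L(x,w)=\|L^{\perp}x\|^2+2\,{\rm Re}(L^{\perp}x,w)-\|Lw\|^2.$$
Let $x_0=L^{\perp}x$, $w_0=Lw$, $z=La^*w=La^*w_0$ and $u=x_0-z$. Then $L^{\perp}ax=L^{\perp}ax_0=L^{\perp}au$ and $(au,w_0)=(ax_0,w_0)-\|z\|^2$. Hence
\begin{align*}
F_L(x,a^*w)-F_L(ax,w)
&=\|x_0\|^2-\|z\|^2-\|L^{\perp}ax_0\|^2+2\,{\rm Re}(ax_0,w_0)+\|w_0\|^2\\
&=\|u\|^2-\|au\|^2+\|Lau+w_0\|^2\geq0.\qedhere
\end{align*}
\end{proof}

\begin{theorem}\label{th_cut}
If $\kappa=\kappa(\cl A)<2$, then $\cl A$ has property $(S_C)$ with $C=2\kappa/(2-\kappa)$.
\end{theorem}

\begin{proof}
Put $\theta=\kappa/2$ and $\beta=\theta/(1-\theta)$, so that $C=2\beta\geq2$. We proceed in three steps.

\medskip

\noindent{\it Step 1. } Let $q$ be an invariant form, choose $Q$ by Lemma \ref{l_minimax}, and let $q'=Q^{-1}-I$. The form $q'$ is invariant by Lemma \ref{l_form}. Inverting the inequalities of Lemma \ref{l_minimax}, we obtain
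$$q\leq\theta Q^{-1}=\theta(I+q'),\qquad q^{-1}\leq\theta(I-Q)^{-1}=\theta(I+q'^{-1}).$$
By iteration, for every $j$ there is an invariant form $r$ with
\begin{equation}\label{eq_iter}
q\leq\beta I+\theta^jr,\qquad q^{-1}\leq\beta I+\theta^jr^{-1}.
\end{equation}

\medskip

\noindent{\it Step 2. } Let $q$ be an invariant form, and let $x_1,\dots,x_m$ be unit vectors. We claim that there is an invariant form $\tilde q$ such that
\begin{equation}\label{eq_gap}
q\leq\beta I+\tfrac12\tilde q,\qquad q^{-1}\leq\beta I+\tfrac12\tilde q^{-1},\qquad
\|E_{\tilde q}([4^{-m},4^m])x_i\|\leq2^{-m}\quad(i\leq m).
\end{equation}
Put $\Gamma=4^m$ and $N=m\Gamma$. Choose $j$ with $\theta^j\Gamma^{3N}\leq1/2$, and let $r$ be as in (\ref{eq_iter}). The intervals $[\Gamma^{3k-1},\Gamma^{3k+1}]$, $1\leq k\leq N$, are disjoint, so one of them has mass at most $m/N=4^{-m}$ for the measure $\sum_i(E_r(\cdot)x_i,x_i)$. For that value of $k$, the form $\tilde q=\Gamma^{-3k}r$ satisfies (\ref{eq_gap}).

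\medskip

\noindent{\it Step 3. } Fix a sequence $(x_i)$ dense in the unit sphere of $H$, and an invariant form $q_0$. For $m\geq1$, obtain $q_m$ from $q_{m-1}$ and $x_1,\dots,x_m$ by Step 2. For $l>m\geq0$ we have $q_m\leq C(I+q_l)$ and $q_m^{-1}\leq C(I+q_l^{-1})$. Thus the positive contractions $P_l=(I+q_l)^{-1}$ satisfy
\begin{equation}\label{eq_P}
P_l\leq Cq_m^{-1},\qquad I-P_l\leq Cq_m\qquad(l>m\geq 0).
\end{equation}
For $m\geq1$, let $E_m=E_{q_m}([0,4^{-m}))$ and $E_m'=E_{q_m}((4^m,\infty])$. By (\ref{eq_P}), both $(I-P_l)E_m$ and $P_lE_m'$ have norm at most $2^{-m}\sqrt C$. Together with (\ref{eq_gap}), this gives
$$\|P_lx_i-E_mx_i\|\leq(2\sqrt C+1)2^{-m},\qquad i\leq m<l.$$
Hence $(P_l)$ and $(E_m)$ converge strongly to the same operator $L$, which is therefore a projection. The forms
$$(I-P_l)(x)=\inf\mbox{}_{z}\left(q_l(z)+\|x-z\|^2\right)$$
are invariant, and so is their limit $L^{\perp}$. It follows that $L\in\Lat\cl A$. Taking $m=0$ in (\ref{eq_P}) and letting $l\to\infty$, we obtain (\ref{eq_S}) for $q_0$.
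\end{proof}

An \emph{interval} is a subspace $N=(U-W)H$, where $W\leq U$ belong to $\Lat\cl A$. The compression $T\mapsto T_N$ is multiplicative on $\Alg\Lat\cl A$, the algebra of operators leaving every element of $\Lat\cl A$ invariant. The invariant projections of $\cl A_N$ are the $L-W$ with $L\in\Lat\cl A$ and $W\leq L\leq U$. The next lemma does not require $\cl A$ to be closed.

\begin{lemma}\label{l_perm}
Suppose that $\cl A$ has property $(S_C)$.
\begin{enumerate}[\rm(i)]
\item The algebra $\cl A^*$, and the algebra $\cl A_N$ for every interval $N$, have property $(S_C)$.
\item If $T\in\cl A'$, $\delta>0$ and $\|Tx\|<C^{-1}\delta\|x\|$ for some $x$, then $\|TL\|\leq\delta$ for some non-zero $L\in\Lat\cl A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $\cl A^*$, use the symmetry $(q,L)\mapsto(q^{-1},L^{\perp})$ of (\ref{eq_S}). If $q$ is an invariant form on $N=(U-W)H$, define an invariant form on $H$ to be $q((U-W)x)$ for $x\in UH$ and $+\infty$ otherwise. A projection $L$ satisfying (\ref{eq_S}) for this form lies between $W$ and $U$, and $L-W$ satisfies (\ref{eq_S}) for $q$.

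(ii) Apply $(S_C)$ to $q=C\delta^{-2}T^*T$. The second inequality of (\ref{eq_S}) gives $\|TL\|\leq\delta$, and the first excludes $L=0$.
\end{proof}

\section{Ampliations and complete reducibility}\label{s_crp}

Property $(S_C)$ does not by itself provide invariant complements, since nest algebras have it. The situation changes as soon as two copies of the algebra are present.

\begin{lemma}\label{l_split}
If $\cl A^{(2)}$ has property $(S_C)$, then every closed invariant subspace of $\cl A$ is the range of an idempotent in $\cl A'$ of norm at most $5C+4$.
\end{lemma}

\begin{proof}
Let $U\in\Lat\cl A$ and $N=U^{\perp}H$, and let $P:H\to N$ be the orthogonal projection. Then $Pa=a_NP$ for $a\in\cl A$. The space $H\oplus N$ is an interval for $\cl A^{(2)}$. Put $t=4C+2$ and
$$T(x,z)=(x,z+tPx),\qquad x\in H,\ z\in N.$$
This operator commutes with every $a\oplus a_N$. By Lemma \ref{l_perm} (i) we may apply $(S_C)$ to the form $4CT^*T$. We obtain an invariant subspace $L\subseteq H\oplus N$ with $\|TL\|\leq1/2$ and $\|L^{\perp}w\|\leq2C\|Tw\|$ for all $w\in H\oplus N$.

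For $(x,z)\in L$, the first of these inequalities reads
$$\|x\|^2+\|z+tPx\|^2\leq\tfrac14\left(\|x\|^2+\|z\|^2\right),$$
and so
\begin{equation}\label{eq_graph}
\|x\|\leq\|z\|/\sqrt3,\qquad\|z+tPx\|\leq\|z\|/2.
\end{equation}
In particular, the coordinate map $L\to N$ is bounded below. For $z\in N$ we have $T(-z/t,z)=(-z/t,0)$, so the second inequality yields
$$\dist((0,z),L)\leq(2C+1)\|z\|/t=\|z\|/2.$$
Hence no non-zero vector of $N$ is orthogonal to the range of the coordinate map, and this map is onto.

Thus $L=\{(Gz,z):z\in N\}$ for a bounded operator $G:N\to H$, and $aG=Ga_N$ because $L$ is invariant. By (\ref{eq_graph}), $\|G\|\leq1/\sqrt3$ and $\|I+tPG\|\leq1/2$, so $PG$ has an inverse of norm at most $2t$. The operator $I-G(PG)^{-1}P$ is an idempotent in $\cl A'$ with range $UH$, and its norm is at most $1+2t/\sqrt3\leq5C+4$.
\end{proof}

Let $K(\cl A)\in[1,\infty]$ be the infimum of the constants $K$ such that every closed invariant subspace of $\cl A^{(\infty)}$ is the range of an idempotent of norm at most $K$ commuting with $\cl A^{(\infty)}$. Gifford \cite{g} observed that the complete reduction property is equivalent to $K(\cl A)<\infty$. Indeed, the diagonal blocks of such an idempotent onto a direct sum $\bigoplus_jU_j$ are uniformly bounded idempotents onto the subspaces $U_j$.

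\begin{theorem}\label{th_crp}
Let $\kappa=\kappa(\cl A^{(\infty)})$. Then $\kappa\leq2$, and $\kappa<2$ if and only if $\cl A$ has the complete reduction property. In that case,
$$\kappa\leq2-\frac1{4K(\cl A)^2}\qquad\mbox{and}\qquad K(\cl A)\leq\frac{10\kappa}{2-\kappa}+4.$$
\end{theorem}

\begin{proof}
The algebra $\cl A^{(\infty)}$ is unitarily equivalent to its own twofold ampliation. So, if $\kappa<2$, Theorem \ref{th_cut} and Lemma \ref{l_split} give the complete reduction property and the bound on $K(\cl A)$.

For the remaining assertions we use the familiar device of cancelling a functional in spare copies of the space. Write $M=H^{\infty}$ for the direct sum of countably many copies of $H$, and let $\cl A$ act diagonally on $M$ and its powers. All functionals below are restricted to $M_n(\cl A)$. Let $x,y\in M^n$ and $r>\|\omega_{x,y}\|$. By the continuity of $d$, we may assume that $x$ and $y$ involve only finitely many copies of $H$. After relabelling the copies, it then suffices to estimate $d$ at the pair $(x,0,0)$, $(y,0,0)$, for the action of $\cl A$ on $M\oplus M\oplus M$.

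Since $M_n(\cl A)$ is weak* closed, $\omega_{x,y}$ extends to a normal functional on $\cl B(H^n)$ of norm less than $r$. Hence $\omega_{x,y}=\omega_{\xi,\eta}$ for some $\xi,\eta\in M^n$ with $\|\xi\|^2,\|\eta\|^2\leq r$. The pair $(x,\xi,0)$, $(y,-\eta,0)$ induces the zero functional, so $d\leq2r$. This proves that $\kappa\leq2$.

Now let $K(\cl A)<K<\infty$. Let $W\subseteq M\oplus M$ be the closed span of the vectors $(ax_j,a\xi_j)$, where $a\in\cl A$ and $j\leq n$. Each $(y_i,-\eta_i)$ is orthogonal to $W$. Choose an idempotent $e=(e_{kl})_{k,l=1}^2$ onto $W$ that commutes with $\cl A$ and has norm at most $K$. Then
$$u:=x-e_{11}x=e_{12}\xi,\qquad v:=e_{11}^*y=e_{21}^*\eta,$$
so $\|u\|^2,\|v\|^2\leq K^2r$. As $e_{11}$ commutes with $\cl A$, we have $\omega_{u,y}+\omega_{x,v}=\omega_{x,y}$. It follows that, for $0\leq s\leq1$, the pair
$$\left(x-su,\ \sqrt{1-s}\,\xi,\ su\right),\qquad\left(y-sv,\ -\sqrt{1-s}\,\eta,\ -sv\right)$$
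induces the zero functional. Therefore $d\leq2(1-s+2s^2K^2)r$. The choice $s=1/(4K^2)$ gives $\kappa\leq2-1/(4K^2)$.
\end{proof}

\begin{remark}
{\rm The commutant of a CSL algebra lies in a maximal abelian selfadjoint algebra, so its idempotents are projections. If $\cl A$ is a non-selfadjoint CSL algebra, Theorem \ref{th_cut} and Lemmas \ref{l_perm} and \ref{l_split} therefore show that $\kappa(\cl A^{(m)})\geq2$ for every $m\geq2$, although $\kappa(\cl A)=1$. Thus ampliation separates the two classes of algebras treated in \cite{aot}.}
\end{remark}

\section{Similarity to von Neumann algebras}\label{s_sim}

Set
$$\cl Z(\cl A)=\cl A'\cap\Alg\Lat\cl A.$$
This is a weakly closed unital algebra, which contains the centre of $\cl A$. If $b\in\cl Z(\cl A)$, then $b^*\in\cl Z(\cl A^*)$ and $b_N\in\cl Z(\cl A_N)$ for every interval $N$.

In the next three lemmas, $\cl A$ is a unital algebra with property $(S_C)$, not necessarily closed, and $b\in\cl Z(\cl A)$. By Lemma \ref{l_perm}, each assertion, once proved, applies also to adjoints and to compressions to intervals.

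\begin{lemma}\label{l_spec}
\begin{enumerate}[\rm(i)]
\item If $T\in\cl Z(\cl A)$ and $T^2=I$, then $\|T\|\leq C$.
\item Every point of $\sigma(b)$ is an approximate eigenvalue of $b$, and
$$\|(b-\lambda)^{-1}\|\leq C/\dist(\lambda,\sigma(b)),\qquad\lambda\notin\sigma(b).$$
\item If $U_1,\dots,U_m\in\Lat\cl A$ and the sets $\sigma(b|_{U_i})$ are pairwise disjoint, then
$$\Big\|\sum\mbox{}_i\pm u_i\Big\|\leq C\Big\|\sum\mbox{}_iu_i\Big\|$$
for all $u_i\in U_i$ and all choices of signs.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The restriction of $T$ to a non-zero $L\in\Lat\cl A$ is an involution, so $\|TL\|\geq1$. By Lemma \ref{l_perm} (ii), $\|Tx\|\geq C^{-1}\|x\|$ for all $x$. Since $T=T^{-1}$, the claim follows.

(ii) Suppose that $b-\lambda$ has a right inverse $R$ and that its kernel contains a unit vector $u$. For $\mu\neq\lambda$ close to $\lambda$, the vector $u_\mu=(I-(\mu-\lambda)R)^{-1}u$ lies in $\ker(b-\mu)$, and $u_\mu\to u$ as $\mu\to\lambda$. On the $\cl A$-invariant subspace $\ker((b-\lambda)(b-\mu))$, the operator $(2b-\lambda-\mu)/(\lambda-\mu)$ is an involution. By (i), $\|u+u_\mu\|\leq C\|u-u_\mu\|$, which fails for $\mu$ close to $\lambda$. Thus $b-\lambda$ is invertible whenever it is surjective. Applying this to $b^*$, we see that $b-\lambda$ is invertible whenever it is bounded below.

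Let $0<\delta<\dist(\lambda,\sigma(b))$. If $\|(b-\lambda)L\|\leq\delta$ for a non-zero $L\in\Lat\cl A$, then $b|_L$, and hence $b$, has an approximate eigenvalue within $\delta$ of $\lambda$. This is impossible, and Lemma \ref{l_perm} (ii) gives the resolvent estimate.

(iii) We first show that the sum $U_1+U_2$ is direct and closed. Otherwise the ultrapowers of $U_1$ and $U_2$ have non-zero intersection. The restriction of the ultrapower of $b$ to this intersection has an approximate eigenvalue, which belongs to both $\sigma(b|_{U_1})$ and $\sigma(b|_{U_2})$, a contradiction. By induction, the sum $N=U_1+\dots+U_m$ is direct and closed, and its coordinate idempotents are Riesz idempotents of $b_N$.

By (ii), $\sigma(b|_L)\subseteq\sigma(b_N)$ for every $L\in\Lat\cl A_N$. So the resolvents of $b_N$, and hence its Riesz idempotents, belong to $\cl Z(\cl A_N)$. Now apply (i).
\end{proof}

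\begin{lemma}\label{l_disc}
Let $\Delta$ be the open disc with centre $\lambda$ and radius $t$. There exists $V\in\Lat\cl A$ such that
$$\sigma(b|_V)\subseteq\overline\Delta,\qquad\sigma(b_{V^{\perp}})\cap\Delta=\emptyset,\qquad\|(b-\lambda)V\|\leq4Ct.$$
\end{lemma}

\begin{proof}
By Lemma \ref{l_spec} (ii), an invariant subspace $V$ satisfies the first condition if and only if
$$\|(b-z)x\|\geq C^{-1}(|z-\lambda|-t)\|x\|,\qquad x\in V,\ z\notin\overline\Delta.$$
This inequality passes to the closure of the union of a chain, so there is a maximal such $V$.

Suppose that $\mu\in\Delta\cap\sigma(b_{V^{\perp}})$. By Lemmas \ref{l_spec} (ii) and \ref{l_perm} (ii), there is $V'\in\Lat\cl A$, strictly larger than $V$, such that the compression of $b-\mu$ to $V'-V$ has norm less than $t-|\mu-\lambda|$. The triangular form of $b|_{V'}$ then gives $\sigma(b|_{V'})\subseteq\overline\Delta$, contrary to maximality. The norm estimate follows from the Cauchy integral over the circle $|z-\lambda|=2t$, on which the resolvent of $b|_V$ has norm at most $C/t$.
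\end{proof}

\begin{lemma}\label{l_cover}
For every $t>0$ there are a normal operator $D$ on a Hilbert space $H_0$, with $\|D\|\leq\|b\|+t$, and an operator $R:H_0\to H$ such that
$$\frac1{2C^4}I\leq RR^*\leq9C^2I\qquad\mbox{and}\qquad\|bR-RD\|\leq12C^2t.$$
\end{lemma}

\begin{proof}
For $\lambda\in t(\bb Z+i\bb Z)$, let $V_\lambda$ be given by Lemma \ref{l_disc}. Since $\sigma(b|_{V_\lambda})\subseteq\sigma(b)$, we have $V_\lambda=0$ unless $|\lambda|\leq\|b\|+t$. Let $H_0$ be the external orthogonal sum of the spaces $V_\lambda$, let $D=\bigoplus_\lambda\lambda I$, and put $R((v_\lambda)_\lambda)=\sum_\lambda v_\lambda$.

Within each of the nine cosets of $3t(\bb Z+i\bb Z)$, the closed discs of radius $t$ are disjoint. Averaging over signs in Lemma \ref{l_spec} (iii), we find that $\|\sum v_\lambda\|^2\leq C^2\sum\|v_\lambda\|^2$ for sums over one coset. Hence $\|R\|\leq3C$, and Lemma \ref{l_disc} gives $\|bR-RD\|\leq12C^2t$.

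The operator $RR^*$ is the sum of the projections $V_\lambda$, so it is an invariant form for $\cl A^*$. Applying $(S_C)$ to $2C^3RR^*$, we obtain $Y\in\Lat\cl A^*$ with $Y^{\perp}\leq2C^4RR^*$ and
\begin{equation}\label{eq_small}
\|V_\lambda y\|^2\leq\frac1{2C^2}\|y\|^2\qquad\mbox{for all } y\in Y \mbox{ and all }\lambda.
\end{equation}
It remains to show that $Y=0$. If not, $b^*|_Y$ has an approximate eigenvalue $\bar\mu$. Lemma \ref{l_perm} then provides a non-zero $Y_0\leq Y$ in $\Lat\cl A^*$ with $\|(b^*-\bar\mu)Y_0\|\leq t/4$. Choose $\lambda$ in the grid with $|\lambda-\mu|\leq t/\sqrt2$. Since $1/4+1/\sqrt2<1$, the restrictions of $b^*$ to $Y_0$ and to $V_\lambda^{\perp}$ have disjoint spectra. By Lemma \ref{l_spec} (iii), for $y\in Y_0$ and $z\in V_\lambda^{\perp}$,
$$2\|y\|\leq\|y+z\|+\|y-z\|\leq2C\|y-z\|.$$
Thus $\|y\|\leq C\|V_\lambda y\|$, which contradicts (\ref{eq_small}).
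\end{proof}

We shall use two classical results. The Fuglede--Putnam theorem states that, if $D$ and $D'$ are normal and $D'X=XD$, then $X$ also intertwines their adjoints and their spectral measures. The theorem of Day and Dixmier states that an abelian group of operators of norm at most $C$ is conjugated into the unitary group by an operator $S$ with $\|S\|\|S^{-1}\|\leq C^2$.

\begin{theorem}\label{th_centre}
If $\cl A$ has property $(S_C)$, then there is an invertible operator $S$, with $\|S\|\|S^{-1}\|\leq C^2$, such that $S\cl Z(\cl A)S^{-1}$ is an abelian von Neumann algebra. This applies, for some $C$, whenever $\kappa(\cl A^{(m)})<2$ for some $1\leq m\leq\infty$.
\end{theorem}

\begin{proof}
The last assertion follows from Theorem \ref{th_cut} and Lemma \ref{l_perm} (i), since $H$ is an interval for $\cl A^{(m)}$. We prove the first.

\medskip

\noindent{\it Step 1. } Every $b\in\cl Z(\cl A)$ is similar to a normal operator.

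Let $\tilde b$, acting on $\tilde H$, be the ultrapower of $b$ along a free ultrafilter on $\bb N$. Take the ultraproduct of the operators given by Lemma \ref{l_cover} for $t=1/n$. We obtain a normal operator $D$ and a surjection $R$ onto $\tilde H$ with $\tilde bR=RD$. Doing the same for $b^*$ and taking adjoints, we obtain a normal operator $D'$ and an operator $J$ on $\tilde H$, bounded below, with $J\tilde b=D'J$.

Then $D'JR=JRD$. By the Fuglede--Putnam theorem, the range of $JR$, which is the closed subspace $J\tilde H$, reduces $D'$. So $\tilde b$ is similar to a normal operator. The subspace $H$ of $\tilde H$ is the range of a projection commuting with $\tilde b$, and the range of an idempotent commuting with a normal operator is reducing. Hence $b=\tilde b|_H$ is similar to a normal operator.

\medskip

\noindent{\it Step 2. } The algebra $\cl Z(\cl A)$ is the norm closed span of its idempotents.

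Let $E$ be a value of the idempotent-valued spectral measure of some $b\in\cl Z(\cl A)$. By the Fuglede--Putnam theorem, $E\in\cl A'$. If $U\in\Lat\cl A$, then Step 1 applies to $b|_U$ as well. The inclusion of $U$ into $H$ therefore intertwines the spectral measures of $b|_U$ and $b$, so $E$ leaves $U$ invariant. Thus $E\in\cl Z(\cl A)$, and the claim follows from the spectral theorem.

\medskip

\noindent{\it Step 3. } The range and the kernel of an idempotent in $\cl Z(\cl A)$ belong to $\Lat\cl A$, so the idempotent commutes with $\cl Z(\cl A)$. The involutions of $\cl Z(\cl A)$ therefore form an abelian group, which is bounded by $C$ according to Lemma \ref{l_spec} (i). Let $S$ conjugate this group into the unitary group, with $\|S\|\|S^{-1}\|\leq C^2$. All idempotents of $S\cl Z(\cl A)S^{-1}$ are then selfadjoint. By Step 2, this weakly closed algebra is selfadjoint and abelian.
\end{proof}

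\begin{corollary}\label{c_comm}
If $\cl A$ is commutative, the following are equivalent:
\begin{enumerate}[\rm(i)]
\item $\kappa(\cl A^{(m)})<2$ for some $1\leq m\leq\infty$;
\item $\cl A$ has the complete reduction property;
\item $\cl A$ is similar to a von Neumann algebra.
\end{enumerate}
\end{corollary}

\begin{proof}
The implication (iii)$\Rightarrow$(ii) is clear, and (ii)$\Rightarrow$(i) is part of Theorem \ref{th_crp}. Assume (i). We have $\cl A\subseteq\cl Z(\cl A)$ and, by Theorem \ref{th_centre}, a similarity makes $\cl Z(\cl A)$ an abelian von Neumann algebra. By Sarason's theorem \cite{s}, a unital weak* closed subalgebra of an abelian von Neumann algebra is reflexive. Hence $\cl Z(\cl A)\subseteq\Alg\Lat\cl A=\cl A$, and (iii) follows.
\end{proof}

\begin{remark}
{\rm If $\cl A$ is generated by one operator $T$, then (iii) says that $T$ is similar to a normal operator all of whose invariant subspaces are reducing. The strict inequality in (i) cannot be relaxed: by Theorem \ref{th_crp}, the algebra generated by the unilateral shift of infinite multiplicity has $\kappa=2$.}
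\end{remark}

We next consider \emph{reductive} algebras, that is, weakly closed unital algebras all of whose invariant subspaces are reducing. For these the size of the constant plays no role. The last part of the proof follows the method of graph transformations (see \cite{rr}).

\begin{theorem}\label{th_red}
A reductive algebra $\cl A$ is a von Neumann algebra if and only if $\kappa(\cl A)<\infty$.
\end{theorem}

\begin{proof}
Necessity follows from \cite[Theorem 2.5]{aot}. Suppose that $\kappa(\cl A)<\infty$, and let $\cl N$ be the von Neumann algebra generated by $\cl A$. Then $\Lat\cl A$ is the set of projections of $\cl N'$. The operator $Q$ of Lemma \ref{l_minimax} lies in $\cl N'$, and $L=E_Q([1/2,1])$ satisfies $L\leq2Q$ and $L^{\perp}\leq2(I-Q)$. So $\cl A$ has property $(S_C)$ with $C=\kappa(\cl A)$.

We claim that $\cl A'=\cl N'$. An idempotent of $\cl Z(\cl A)$ leaves the orthogonal complement of its range invariant, and is therefore a projection in $\cl N'$. By Theorem \ref{th_centre}, $\cl Z(\cl A)\subseteq\cl N'$. Let $b\in\cl A'$, and let $p$ be a projection in $\cl N'$. The subspace $\{x+p^{\perp}bx:x\in pH\}$ is invariant for $\cl A$, hence for $\cl N$, and so $p^{\perp}bp\in\cl N'$. Thus $bp-pb\in\cl N'$ for every such $p$, and $b$ implements a derivation of $\cl N'$. By the Kadison--Sakai theorem this derivation is inner, so $b-b_0\in\cl N$ for some $b_0\in\cl N'$. Then $b-b_0\in\cl A'\cap\cl N=\cl Z(\cl A)\subseteq\cl N'$, which proves the claim.

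We now show by induction on $n$ that every closed invariant subspace $W$ of $\cl A^{(n)}$ is invariant for $\cl N^{(n)}$. This implies that $\cl A$ is weakly dense in $\cl N$. The case $n=1$ is the hypothesis. For $n>1$, remove from $W$ its largest closed $\cl N^{(n)}$-invariant subspace. We may thus assume that $W$ contains no non-zero subspace of this kind, and we have to show that $W=0$.

By the inductive hypothesis, $W\cap(0\oplus H^{n-1})=0$. So a vector of $W$ is determined by its first coordinate $x$, and we denote it by $w(x)$. Put $q(x)=\|w(x)\|^2$ when $w(x)$ exists, and $q(x)=\infty$ otherwise. This is an invariant form. If $W\neq0$, choose $x$ and $\varepsilon>0$ with $C\varepsilon q(x)<\|x\|^2$. Property $(S_C)$, applied to $\varepsilon q$, gives a non-zero projection $L\in\cl N'$ on whose range $q$ is bounded. The coordinates of the bounded operator $x\mapsto w(Lx)$ belong to $\cl A'=\cl N'$. Its range is therefore a non-zero closed $\cl N^{(n)}$-invariant subspace of $W$, a contradiction.
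\end{proof}

The lattice of two subspaces in generic position, studied in \cite[Section 3]{aot}, is a Boolean algebra with two atoms. Our last result applies to all Boolean lattices.

\begin{corollary}\label{c_bool}
Let $\cl A$ be weakly closed, with $\kappa(\cl A)<2$, and suppose that $\Lat\cl A$ is a Boolean algebra as an abstract lattice. Then $\cl A$ is similar to a von Neumann algebra.
\end{corollary}

\begin{proof}
By Theorem \ref{th_cut}, $\cl A$ has property $(S_C)$ for some $C$. Let $V$ and $V'$ be complementary elements of $\Lat\cl A$. On the dense subspace $V+V'$, define $T(v+v')=v-v'$. For $\varepsilon>0$, the formula $q(x)=\|Tx\|^2+\varepsilon\|x\|^2$ defines a closed invariant form with domain $V+V'$.

Let $L$ satisfy (\ref{eq_S}) for $2Cq$. Then $q(x)\leq\|x\|^2/2$ on $L$, so $L\wedge V=L\wedge V'=0$, and $L=0$ by distributivity. Hence $\|x\|^2\leq2C^2q(x)$ for all $x$. Letting $\varepsilon\to0$, we see that $T=T^{-1}$ is bounded. Thus $V+V'=H$ and, by distributivity again, $T\in\cl Z(\cl A)$.

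If $S$ is given by Theorem \ref{th_centre}, then $SV'=(SV)^{\perp}$ for every such pair, so $S\cl AS^{-1}$ is reductive. Since $\kappa(S\cl AS^{-1})<\infty$, Theorem \ref{th_red} completes the proof.
\end{proof}

\end{document}
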